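\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\E}{\mathsf{E}}
\DeclareMathOperator{\Var}{\mathsf{Var}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tran}{\mathsf{T}}
\newcommand{\x}{{\bm{x}}}
\newcommand{\y}{{\bm{y}}}
\newcommand{\bi}{{\mathbf{i}}}
\newcommand{\bj}{{\mathbf{j}}}
\newcommand{\bs}{{\mathbf{s}}}

\begin{document}

\title[Marchenko-Pastur law with relaxed independence]{A short proof of the Marchenko-Pastur law with relaxed independence conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
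We give a short proof of the theorems of Bryson, Vershynin and Zhao on sample covariance matrices of data with dependent coordinates. In their random tensor model, the coordinates are the square-free monomials of degree $d$ in $n$ independent variables. Earlier proofs for this model expand a quadratic form into monomials and study how their index sets intersect. We differentiate the form instead. The Efron-Stein inequality bounds its variance by its gradient, and one use of the Cauchy-Schwarz inequality bounds the gradient. Under a fourth moment assumption, this proves the Marchenko-Pastur law for $d=o(n^{1/2})$, the optimal range found by Yaskov, which contains the original range $d=o(n^{1/3})$. For the block-independent model, a telescoping sum suffices.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Marchenko-Pastur law}

Let $X$ be a $p\times m$ random matrix with columns $X_1,\dots,X_m$, and put $W=\frac1m XX^\tran$. The empirical spectral distribution $\mu_W$ gives mass $1/p$ to each eigenvalue of $W$, counted with multiplicity. Suppose that $p\to\infty$ and $p/m\to\lambda\in(0,\infty)$. When the entries of $X$ are independent copies of a variable with mean zero and variance one, $\mu_W$ almost surely has the weak limit
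\[
\mu_\lambda(du)=\Big(1-\frac1\lambda\Big)_+\delta_0(du)
+\frac{\sqrt{[(\lambda_+-u)(u-\lambda_-)]_+}}{2\pi\lambda u}\,du,
\qquad \lambda_\pm=(1\pm\sqrt\lambda)^2;
\]
see \cite{MP} and \cite[Chapter~3]{BS}. This limit is the Marchenko-Pastur law.

\subsection{Dependence within the columns}

The same limit appears for many matrices whose columns are independent but have dependent entries \cite{BZ,ElKaroui,PP,Yshort}. Bryson, Vershynin and Zhao \cite{BVZ} established it for the following two models. We call a random vector $x$ \emph{isotropic} if $\E x=0$ and $\E xx^\tran=I$.

\begin{definition}[Block-independent model]
An isotropic vector $x\in\R^p$ follows the block-independent model if there is a partition of $[p]=\{1,\dots,p\}$ into sets $I_k$, of sizes $d_k$, for which the subvectors $(x_i)_{i\in I_k}$ are independent.
\end{definition}

\begin{definition}[Random tensor model]
Let $x\in\R^n$ be isotropic with independent entries. For $\bi\subset[n]$, write $\x_\bi=\prod_{i\in\bi}x_i$, with $\x_\emptyset=1$. Given $1\le d\le n$, we say that
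\[
\x=(\x_\bi)_{|\bi|=d}\in\R^p,\qquad p=\binom nd,
\]
follows the random tensor model with base vector $x$.
\end{definition}

By independence, $\x$ is isotropic too.

Most of the work in \cite{BVZ} goes into the tensor model, for which the law is proved there when $d=o(n^{1/3})$. Yaskov \cite{Ytensor} reached $d=o(n^{1/2})$ and weakened the moment assumptions. Diaconu \cite{Diaconu} gave another proof in this range for symmetric subgaussian entries. Cheng and Mikulincer \cite{CM} treated exchangeable unconditional base vectors, and Xie \cite{Xie} identified the limit when $d$ is of order $n^{1/2}$. In the direction of the block model, Yaskov \cite{Ygraph} studied entries whose dependence is described by a graph.

\subsection{Main results}

We prove both main theorems of \cite{BVZ}, the second in Yaskov's range. The statements are known, and our contribution is the proof. In neither theorem do the columns have to be identically distributed.

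\begin{theorem}[Independent blocks; {\cite[Theorem~1.3]{BVZ}}]\label{thm:block}
For $p=1,2,\dots$, let $X$ be a $p\times m$ matrix with independent columns from the block-independent model. Suppose that $p/m\to\lambda\in(0,\infty)$, that the largest block has size $o(p)$, and that the fourth moments of the entries are uniformly bounded. Then $\mu_W\to\mu_\lambda$ weakly, almost surely.
\end{theorem}

\begin{theorem}[Random tensors; {\cite[Theorem~1.5]{BVZ}, \cite{Ytensor}}]\label{thm:tensor}
For $n=1,2,\dots$, let $X$ be a $p\times m$ matrix, $p=\binom nd$, with independent columns from the random tensor model. Suppose that $p/m\to\lambda\in(0,\infty)$, that $d=o(n^{1/2})$, and that the fourth moments of the entries of the base vectors are uniformly bounded. Then $\mu_W\to\mu_\lambda$ weakly, almost surely.
\end{theorem}

\subsection{Reduction to quadratic forms}

As in \cite{BVZ}, we start from a standard criterion. Throughout, $\|A\|$ is the operator norm of a real matrix $A$.

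\begin{theorem}[Bai-Zhou \cite{BZ}, isotropic case]\label{thm:BZ}
For $n=1,2,\dots$, let $X$ be a $p\times m$ matrix with independent isotropic columns, where $p\ge n$ for large $n$ and $p/m\to\lambda\in(0,\infty)$. If
\begin{equation}\label{eq:BZ}
\max_k\,\sup_{\|A\|\le1}\Var(X_k^\tran AX_k)=o(p^2),
\end{equation}
the supremum being over deterministic matrices, then $\mu_W\to\mu_\lambda$ weakly, almost surely.
\end{theorem}

This criterion involves neither model. For completeness, the appendix recalls its proof.

\subsection{Concentration of quadratic forms: new proofs}

It remains to check \eqref{eq:BZ}. The next two inequalities are proved in Sections~\ref{s:block} and~\ref{s:tensor}.

\begin{theorem}[Variance bound for blocks; {\cite[Theorem~1.8]{BVZ}}]\label{thm:varblock}
If $x\in\R^p$ follows the block-independent model and $\E x_i^4\le K$ for all $i$, then every $A\in\R^{p\times p}$ satisfies
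\[
\Var(x^\tran Ax)\le\|A\|^2\Big(K\sum_kd_k^2+2p\Big).
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:block}]
Since $\sum_kd_k^2\le p\max_kd_k=o(p^2)$, condition \eqref{eq:BZ} holds. Apply Theorem~\ref{thm:BZ} with $n=p$.
\end{proof}

\begin{theorem}[Variance bound for tensors]\label{thm:vartensor}
If $\x\in\R^p$ follows the random tensor model and $\E x_i^4\le K$ for all $i\in[n]$, then every $A\in\R^{p\times p}$ satisfies
\[
\Var(\x^\tran A\x)\le\|A\|^2p^2\,\frac{(K+3)d^2}{n-d+1}\,e^{(K-1)d^2/n}.
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:tensor}]
Since $K=O(1)$ and $d^2=o(n)$, condition \eqref{eq:BZ} holds. For large $n$ we have $1\le d<n$ and hence $p\ge n$. Apply Theorem~\ref{thm:BZ}.
\end{proof}

Note that $K\ge1$. If $Kd^2\le n$, then $n-d+1\ge n/2$, and Theorem~\ref{thm:vartensor} gives
\[
\Var(\x^\tran A\x)\le22\,\|A\|^2p^2\,\frac{Kd^2}{n}.
\]
This contains \cite[Theorem~1.9]{BVZ}, which is the bound $C\|A\|^2p^2\theta^{3/2}$ for small $\theta=K^{1/2}d/n^{1/3}$. Indeed, $Kd^2/n=\theta^2n^{-1/3}\le\theta^{3/2}$ whenever $\theta\le1$.

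Earlier proofs of such bounds remove the diagonal of $A$ and expand the rest of the form. In \cite{BVZ}, the moments $\E\x_\bi\x_\bj\x_{\mathbf k}\x_{\mathbf l}$ are sorted by three intersection parameters, which leads to a triple sum of products of six binomial factors. Yaskov \cite{Ytensor} sorts them by two parameters and counts the quadruples of each type in a separate lemma. His result is finer than ours in that it has $\tr(AA^\tran)$ in place of $p\|A\|^2$. Xie \cite{Xie} estimates the coefficients of an expansion in orthogonal polynomials. Nonzero third moments complicate all of these computations.

Our proof keeps $A$ whole and never looks at its entries. The form $f=\x^\tran A\x$ has degree $2d$ in the base vector, but degree at most two in each variable. For this reason it obeys a Poincar\'e inequality whose constant depends only on $K$. The main observation is that its gradient has a pointwise bound in which $A$ enters only through $\|A\|$. No quadruples of sets are counted, and third moments never appear.

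The tools are familiar. Passing from a one-variable Poincar\'e inequality to a product measure by the Efron-Stein inequality is classical \cite[Chapter~3]{BLM}, and concentration of measure was used to control quadratic forms in \cite{ElKaroui}. Closest in spirit is the Efron-Stein type argument of Lytova \cite{Lytova} for the tensor product of $d$ \emph{independent} vectors. Our last step, the overlap estimate \eqref{eq:overlap}, appears in similar forms in \cite{BVZ,Ytensor,Xie}.

\subsection{Anisotropic blocks}

Section~\ref{s:block} uses the covariance of $x$ only through the inequality $\E\langle a,x\rangle^2\le\|a\|_2^2$. So if $x$ is centered, has independent blocks and has covariance $\Sigma\ne0$, the argument applies to $x/\|\Sigma\|^{1/2}$ and yields
\[
\Var(x^\tran Ax)\le\|A\|^2\Big(K\sum_kd_k^2+2p\|\Sigma\|^2\Big).
\]
Thus \eqref{eq:BZ} survives when isotropy is replaced by $\|\Sigma\|=O(1)$. This is the estimate needed for the anisotropic extension in \cite[Section~1.6]{BVZ}.

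\subsection{Optimality}

Suppose that $\E x_i^4=K>1$ for all $i$ in the tensor model. The $n$ variables $(x_i^2-1)/\sqrt{K-1}$ are centered and orthonormal, and each has covariance $\sqrt{K-1}\,pd/n$ with $\|\x\|_2^2$. Bessel's inequality gives
\[
\Var\big(\|\x\|_2^2\big)\ge p^2\,\frac{(K-1)d^2}{n},
\]
the bound of Hoeffding quoted in \cite[Section~1.7]{BVZ}. For fixed $K$ and $d=o(n^{1/2})$, Theorem~\ref{thm:vartensor} is therefore asymptotically sharp up to the factor $(K+3)/(K-1)$. The condition $d=o(n^{1/2})$ is also necessary in Theorem~\ref{thm:tensor} when the base entries have a fixed common law and $x_1^2$ is not constant \cite{Ytensor}.

\section{Quadratic forms in independent blocks: Proof of Theorem~\ref{thm:varblock}}\label{s:block}

The proof in \cite{BVZ} is already short. The usual martingale decomposition of a quadratic form shortens it further by removing the case analysis of four indices.

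Replacing $A$ by $(A+A^\tran)/2$ preserves the form and does not increase the norm. So we may take $A$ symmetric and, by scaling, $\|A\|\le1$. Let $u_k\in\R^p$ agree with $x$ on $I_k$ and vanish elsewhere, and let $v_k=u_1+\dots+u_{k-1}$. Adding one block at a time, we get
\[
x^\tran Ax=\sum_k\big(u_k^\tran Au_k+2u_k^\tran Av_k\big).
\]
Given the earlier blocks, the $k$th term has the constant mean $\E u_k^\tran Au_k$. Hence the terms are uncorrelated, and
\[
\Var(x^\tran Ax)\le\sum_k\E\big(u_k^\tran Au_k+2u_k^\tran Av_k\big)^2
=\sum_k\E(u_k^\tran Au_k)^2+4\sum_k\E(u_k^\tran Av_k)^2,
\]
because $v_k$ is centered and independent of $u_k$. In the first sum, $\E(u_k^\tran Au_k)^2\le\E\|u_k\|_2^4\le Kd_k^2$. In the second, we average over $v_k$ and then over $u_k$, each time using $\E\langle a,x\rangle^2\le\|a\|_2^2$:
\[
4\sum_k\E(u_k^\tran Av_k)^2\le4\sum_{l<k}\ \sum_{i\in I_k,\,j\in I_l}A_{ij}^2\le2\tr(A^2)\le2p.
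\]
Adding the two bounds proves the theorem. \qed

\section{Quadratic forms in tensors: Proof of Theorem~\ref{thm:vartensor}}\label{s:tensor}

\subsection{A Poincar\'e inequality}

Let $\E_i$ denote expectation over $x_i$ with the other variables held fixed. The Efron-Stein inequality (\cite{ES,Steele}; see \cite[Theorem~3.1]{BLM}) states that every square-integrable function $f$ of independent variables $x_1,\dots,x_n$ satisfies
\begin{equation}\label{eq:ES}
\Var(f)\le\sum_{i=1}^n\E(f-\E_if)^2.
\end{equation}

\begin{lemma}\label{lem:poincare}
Let $x_1,\dots,x_n$ be independent, with $\E x_i=0$, $\E x_i^2=1$ and $\E x_i^4\le K$. If $f$ is a polynomial of degree at most two in each variable, then
\[
\Var\big(f(x)\big)\le\frac{K+3}{4}\,\E\|\nabla f(x)\|_2^2.
\]
\end{lemma}

\begin{proof}
By independence and the moment assumption, $f(x)$ is square-integrable. Fix $i$ and write $f=ax_i^2+bx_i+c$, where $a,b,c$ do not depend on $x_i$. By the Cauchy-Schwarz inequality in $\R^2$,
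\[
(f-\E_if)^2=\Big(2a\cdot\frac{x_i^2-1}{2}+b\cdot x_i\Big)^2\le(4a^2+b^2)\,\frac{(x_i^2+1)^2}{4}.
\]
Now $\E(x_i^2+1)^2\le K+3$ and $4a^2+b^2=\E_i(2ax_i+b)^2=\E_i(\partial_if)^2$. Take expectations and use \eqref{eq:ES}.
\end{proof}

\subsection{The gradient of the quadratic form}

Again we may take $A$ symmetric with $\|A\|\le1$. Put
\[
f(x)=\x^\tran A\x,\qquad \y=A\x,\qquad S_r=\sum_{|\bj|=r}\x_\bj^2,
\]
so that $\|\y\|_2^2\le\|\x\|_2^2=S_d$. Below, $\bi$ always runs over $d$-element subsets of $[n]$.

The derivative $\partial_i\x_\bi$ equals $\x_{\bi\setminus\{i\}}$ if $i\in\bi$, and zero otherwise. By the chain rule and the Cauchy-Schwarz inequality,
\[
(\partial_if)^2=\Big(2\sum_{\bi\ni i}\x_{\bi\setminus\{i\}}\,\y_\bi\Big)^2\le4S_{d-1}\sum_{\bi\ni i}\y_\bi^2.
\]
When we sum over $i$, each $\bi$ is counted $d$ times. Therefore
\[
\|\nabla f\|_2^2\le4d\,S_{d-1}\|\y\|_2^2\le4d\,S_{d-1}S_d.
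\]
Since $f$ has degree at most two in each variable, Lemma~\ref{lem:poincare} gives
\begin{equation}\label{eq:key}
\Var(\x^\tran A\x)\le(K+3)\,d\,\E\big[S_{d-1}S_d\big].
\end{equation}

\subsection{The final bound}

Fix $\bj$ with $|\bj|=d-1$. By independence and the binomial theorem,
\[
\E\x_\bj^2\x_\bi^2\le K^{|\bi\cap\bj|}=\sum_{\bs\subset\bi\cap\bj}(K-1)^{|\bs|}.
\]
The fraction of the $p$ sets $\bi$ that contain a given $\bs\subset\bj$ is $\prod_{0\le l<|\bs|}\frac{d-l}{n-l}\le(d/n)^{|\bs|}$. As $K\ge1$, summing over $\bi$ yields
\begin{equation}\label{eq:overlap}
\E\big[\x_\bj^2S_d\big]\le p\sum_{\bs\subset\bj}\Big(\frac{(K-1)d}{n}\Big)^{|\bs|}
=p\Big(1+\frac{(K-1)d}{n}\Big)^{d-1}\le p\,e^{(K-1)d^2/n}.
\end{equation}
There are $\binom n{d-1}=\frac{pd}{n-d+1}$ sets $\bj$. Summing \eqref{eq:overlap} over them and substituting into \eqref{eq:key} proves the theorem. \qed

\section*{Appendix. Proof of the Bai-Zhou criterion}

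We prove Theorem~\ref{thm:BZ} by the standard resolvent argument; compare \cite{BZ,PP,Yshort}. Nothing in this appendix is new.

Fix $t>0$ and set
\[
R=(W+tI)^{-1},\qquad R_k=\big(W-\tfrac1mX_kX_k^\tran+tI\big)^{-1},\qquad q_k=\tfrac1mX_k^\tran R_kX_k\ge0.
\]
Let $s=\frac1p\tr R$ and $\sigma=\E s$, both of which lie in $[0,1/t]$. The Sherman-Morrison formula $R_k-R=R_kX_kX_k^\tran R_k/(m(1+q_k))$ and the bound $0\preceq R_k\preceq I/t$ give
\begin{equation}\label{eq:SM}
0\le\tr R_k-\tr R\le\frac1t,
\qquad
1-ts=\frac1p\tr(WR)=\frac1p\sum_{k=1}^m\frac{q_k}{1+q_k}.
\end{equation}

By the first relation, changing one of the $m$ independent columns changes $s$ by at most $1/(pt)$. The bounded differences inequality \cite[Theorem~6.2]{BLM} then says that
\[
\mathsf P\{|s-\sigma|>\delta\}\le2\exp(-2\delta^2t^2p^2/m),\qquad\delta>0.
\]
These bounds are summable in $n$, since $p^2/m\sim\lambda p$ and $p\ge n$ for large $n$. Thus $s-\sigma\to0$ almost surely and, by boundedness, in $L^1$.

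The matrix $R_k$ is independent of $X_k$. Conditioning on it and using isotropy and \eqref{eq:BZ}, we get $\max_k\E|q_k-\frac1m\tr R_k|\to0$. By the first relation in \eqref{eq:SM} and the previous paragraph, it follows that $\max_k\E|q_k-\lambda\sigma|\to0$. The function $q/(1+q)$ is $1$-Lipschitz on $[0,\infty)$, so taking expectations in the second relation gives
\[
t\sigma+\frac{\sigma}{1+\lambda\sigma}\to1.
\]
As a function of $\sigma\ge0$, the left side has derivative at least $t$. Hence $\sigma$ converges to the only point of $[0,\infty)$ where this function equals $1$, namely
\[
\frac{\sqrt{(1-\lambda+t)^2+4\lambda t}-(1-\lambda+t)}{2\lambda t}=\int\frac{\mu_\lambda(du)}{u+t}.
\]
The last equality is the classical formula for the Stieltjes transform of $\mu_\lambda$ \cite[Lemma~3.11]{BS}.

Almost surely, then, $\int(u+t)^{-1}\mu_W(du)\to\int(u+t)^{-1}\mu_\lambda(du)$ for all rational $t>0$. On this event, every vague subsequential limit of $\mu_W$ has, by analyticity, the same Stieltjes transform as $\mu_\lambda$, and so equals $\mu_\lambda$. Since $\mu_\lambda$ is a probability measure, $\mu_W\to\mu_\lambda$ weakly. \qed

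\end{document}
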